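\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}_{2n}(\C)}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\pD}{{}^{p}\!D}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\title{The Number of Factors in the Holomorphic Factorization of Mappings into the Symplectic Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K(n,d)$ be the least number of elementary factors which suffices for all null-homotopic holomorphic symplectic $2n\times 2n$-matrices on reduced Stein spaces of dimension $d$. We prove that $\lceil d/n\rceil+3\le K(n,d)\le\lceil d/n\rceil+7$. If one block diagonal factor is admitted as well, the optimal number is exactly $\lceil d/n\rceil+3$ for $d\ge3$. We also compute $K(1,d)$ for all $d$, and we prove holomorphic factorization, with an explicit bound, in every simple complex Lie group.
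\end{abstract}
\tableofcontents

\section{Introduction}
Four unitriangular factors suffice to express any matrix in $\SL_n(\C)$. If the matrix depends on parameters, a factorization need not exist, and its length is hard to control. Over polynomial rings it can fail for $n=2$ \cite{Co}; for $n\geq3$ it exists \cite{Su}, but its length is unbounded \cite{vdK}. Vaserstein \cite{Va} factored null-homotopic continuous matrices, with a length bounded in terms of $n$ and the dimension of the parameter space. Ivarsson and Kutzschebauch \cite{IKa} did the same for holomorphic matrices on Stein spaces, answering a question of Gromov \cite{Gr}. The symplectic analogue is due to Ivarsson, Kutzschebauch and L\o w in the continuous case \cite{IKLa} and in the holomorphic case for $\mathrm{Sp}_4$ \cite{IKLb}, and to Schott \cite{Sch} in the holomorphic case in general.

To be precise, for symmetric $Z\in\C^{n\times n}$ and $h\in\mathrm{GL}_n(\C)$ put
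$$M^-(Z)=\begin{pmatrix}I&0\\Z&I\end{pmatrix},\qquad M^+(Z)=\begin{pmatrix}I&Z\\0&I\end{pmatrix},\qquad H(h)=\begin{pmatrix}h&0\\0&h^{-T}\end{pmatrix}.$$
The matrices $M^\pm(Z)$ are called \emph{elementary}. We write $M_j=M^-$ for odd $j$ and $M_j=M^+$ for even $j$. Let $K(n,d)$ be the least $K$, even or odd, such that every null-homotopic holomorphic map $f:X\to\Sp$ on a reduced Stein space of dimension at most $d$ has the form $M_1(Z_1)\cdots M_K(Z_K)$ with holomorphic $Z_j$. Schott's theorem says that $K(n,d)$ is finite, and its proof gives no estimate.

The values $K(1,1)=4$ and $K(1,2)=5$ were found in \cite{IKb}. Building on \cite{HKS}, Huang, Kutzschebauch and Tran \cite{HKT} obtained $K(n,1)\le28$ and $K(n,2)\le35$ (with $16$ and $20$ for $n=2,3$), as well as $K(n,d)\geq6$ for $n\geq4$. Lower bounds of order $d/n^2$ follow from work of Phillips and of Brudnyi and Sasane; see the survey \cite{HK}. We know of no earlier explicit upper bound for $K(n,d)$ valid for all $d$, even for $n=1$. The main result of this article determines $K(n,d)$ up to an absolute additive constant.

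\begin{theorem}[Number of symplectic factors]\label{main}
Let $n,d\ge1$ and $q=\lceil d/n\rceil$.
\begin{enumerate}[label=(\roman*)]
\item We have $q+3\le K(n,d)\le q+7$.
\item Every null-homotopic holomorphic map $f:X\to\Sp$ on a reduced Stein space of dimension at most $d$ can be written as
$$f=M_1(Z_1)\cdots M_{q+3}(Z_{q+3})\,H(h)$$
with holomorphic $Z_j$ and $h$. If $d\ge3$, then $q+3$ cannot be lowered, even if $Z_j$ and $h$ are only required to be continuous.
\end{enumerate}
\end{theorem}

For $n\geq2$ we do not determine the exact value of $K(n,d)$ within the range in (i). For $n=1$ we do, and the answer turns out to be sensitive to reducibility.

\begin{theorem}[The case $n=1$]\label{sl2}
Let $d\geq1$.
\begin{enumerate}[label=(\roman*)]
\item On a Stein manifold or an irreducible reduced Stein space of dimension $d$, every null-homotopic holomorphic map into $\SL_2(\C)$ has the form $M_1(Z_1)\cdots M_{d+3}(Z_{d+3})$ with holomorphic $Z_j$. Some polynomial map on $\C^d$ has no such factorization of length $d+2$.
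\item $K(1,d)=d+3$ if $d$ is odd or $d=2$, and $K(1,d)=d+4$ if $d\geq4$ is even.
\end{enumerate}
\end{theorem}

The method is not tied to the symplectic group.

\begin{theorem}[Simple groups]\label{simple}
Let $G$ be a connected simple complex Lie group with dual Coxeter number $\mathsf h^\vee$, and let $N^\pm$ be opposite maximal unipotent subgroups. Every null-homotopic holomorphic map into $G$ from a reduced Stein space of dimension $d\geq1$ is a product of
$$\lceil d/(\mathsf h^\vee-1)\rceil+5$$
holomorphic maps with values alternately in $N^-$ and $N^+$.
\end{theorem}

For $\Sp$ we have $\mathsf h^\vee-1=n$, and the coefficient of $d$ is optimal by Theorem \ref{main}(ii). For $\SL_n(\C)$ the bound is $\lceil d/(n-1)\rceil+5$, which for $n>d$ is the stable bound $6$ of Dennis and Vaserstein \cite{DV}. For the orthogonal and exceptional groups even the existence of holomorphic factorizations in all dimensions seems to be new. The continuous orthogonal case was settled recently by Huang and Tran \cite{HT}.

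\subsection{Strategy of proof}
As in \cite{IKa,Sch,HKT}, we lift $f$ through a product mapping by means of the Oka principle. Those papers treat one row at a time and import a continuous lifting from Vaserstein's theorem or its symplectic version, which gives no explicit length. We treat the whole matrix at once and construct the continuous lifting ourselves.

We multiply $q$ elementary matrices and two elements of big Bruhat cells. The resulting mapping $\Pi$ is a stratified fiber bundle whose fibers are, up to a group factor, braid varieties, and these are Oka manifolds. The key point is that the fibers of $\Pi$ agree with its homotopy fibers up to degree $qn$. Each elementary factor contributes $n$, because a nonzero element of $\mathfrak{sp}_{2n}$ preserves a family of Lagrangian subspaces of codimension at least $n$. A Stein space of dimension $d\le qn$ therefore carries no obstruction to lifting.

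In the other direction, a factorization of length $K$ defines a tridiagonal quadratic form. Its Stiefel--Whitney classes vanish above degree $n(K-3)$, and on suitable subsets they depend only on $f$.

Section 2 derives the upper bounds from the properties of $\Pi$, which are proved in Section 3. Section 4 contains the lower bounds, and Section 5 the proof of Theorem \ref{sl2}.

\section{Holomorphic factorization with few factors}
\subsection{Oka principle}
A connected complex manifold is \emph{Oka} if holomorphic maps into it, defined near compact convex sets in $\C^m$, are uniform limits of entire maps. We use the following facts.
\begin{enumerate}[label=(O\arabic*)]
\item A connected manifold whose tangent bundle is spanned by finitely many complete holomorphic vector fields is Oka \cite{Gr,Fb}. This includes homogeneous spaces.
\item The total space of a holomorphic fiber bundle with Oka fiber is Oka if and only if the base is \cite[Theorem 5.6.5]{Fb}.
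\item A connected manifold covered by Zariski open Oka subsets is Oka (Kusakabe \cite{Ku}).
\end{enumerate}
A \emph{stratification} of $Y$ is a chain $\emptyset=Y_0\subset\dots\subset Y_s=Y$ of closed subvarieties with smooth strata $Y_i\setminus Y_{i-1}$. The next statement is Forstneri\v c's stratified Oka principle \cite{Fa}, \cite[Theorems 5.4.4 and 6.2.2]{Fb}, applied to a pull-back.

\begin{theorem}[Oka principle]\label{oka}
Let $\pi:E\to Y$ be a holomorphic submersion of complex manifolds, with $Y$ stratified. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item over every stratum, $\pi$ is a holomorphic fiber bundle with Oka fibers;
\item over every stratum, the tangent spaces of the fibers are spanned by finitely many complete holomorphic vector fields tangent to the fibers.
\end{enumerate}
If a holomorphic map from a finite dimensional reduced Stein space to $Y$ has a continuous lifting to $E$, then it has a holomorphic one.
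\end{theorem}

\subsection{Continuous liftings}
For a map $\pi:E\to Y$ let $\hat E$ be the space of pairs $(e,\gamma)$, where $\gamma$ is a path in $Y$ starting at $\pi(e)$. The map $(e,\gamma)\mapsto\gamma(1)$ is a fibration $\hat E\to Y$. Constant paths give an inclusion $E\subset\hat E$ over $Y$, which is a homotopy equivalence. A subscript $M$ or $y$ denotes the part lying over $M\subset Y$ or $y\in Y$. Thus $\hat E_y$ is the homotopy fiber.

We need the vanishing theorem of Artin--Grothendieck type for Stein spaces \cite[Theorem 10.3.8]{KS}, \cite[Chapter 6]{Sc}: if a sheaf $\mathcal S$ of abelian groups on a reduced Stein space $X$ is locally constant along the strata of a stratification, then
\begin{equation}\label{artin}
H^j(X,\mathcal S)=0\qquad\text{for }j>\dim X.
\end{equation}
The stalks need not be finitely generated. Singular $X$ is covered by pushing $\mathcal S$ forward under a proper injective holomorphic map into some $\C^m$.

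\begin{prop}\label{lift}
Let $\pi:E\to Y$ be a holomorphic map of connected manifolds which is a submersion on an open set $\cW\subset E$. Suppose that $\pi|_{\cW}$ is topologically locally trivial over each stratum of a stratification $(Y_i)$. Let $f:X\to Y$ be a null-homotopic holomorphic map on a finite dimensional reduced Stein space. Assume that $(\hat E_y,\cW_y)$ is $c_i$-connected for all $y\in Y_i\setminus Y_{i-1}$, where
$$c_i\geq\max\{2,\dim f^{-1}(Y_i)\}.$$
Then $f$ has a continuous lifting to $\cW$.
\end{prop}
\begin{proof}
Being null-homotopic, $f$ has a lifting $\sigma$ to $\hat E$. Let $\mathcal T\to X$ be the space of triples $(x,w,\gamma)$, where $w\in\cW_{f(x)}$ and $\gamma$ is a path in $\hat E_{f(x)}$ from $w$ to $\sigma(x)$. We construct a section of $\mathcal T$ over $X_i=f^{-1}(Y_i)$ by induction on $i$.

Suppose that a section $(w,\gamma)$ is given over $X_{i-1}$. Embed $\cW$ over $Y$ in some $Y\times\mathbb R^m$. Since $\pi|_\cW$ is a submersion, $\cW$ is a fiberwise retract of a neighborhood. By Tietze's theorem, $w$ therefore extends to a lifting near $X_{i-1}$. Triangulate $(X_i,X_{i-1})$ so finely that $w$ is defined on a regular neighborhood $\mathcal N$ of $X_{i-1}$ in $X_i$. Then $\gamma$ also extends over $\mathcal N$, because $\mathcal N$ deformation retracts to $X_{i-1}$ and $\hat E\to Y$ is a fibration.

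Over $X_i\setminus X_{i-1}$ the space $\mathcal T$ is a fibration with $(c_i-1)$-connected, hence simply connected, fibers. Their homotopy groups form local systems $\pi_j$. The obstructions to extending our section from $\mathcal N$ to $X_i$ lie in
$$H^{j+1}(X_i\setminus\operatorname{int}\mathcal N,\partial\mathcal N;\pi_j)\cong H^{j+1}(X_i,\iota_!\pi_j),\qquad j\geq c_i,$$
where $\iota_!$ is extension by zero from $X_i\setminus X_{i-1}$. These groups vanish by \eqref{artin}.
\end{proof}

\subsection{The product mapping}
Let $G$ be simple and simply connected. Fix opposite Borel subgroups $B^\pm=TN^\pm$ and opposite proper parabolic subgroups $P^\pm=LU^\pm\supset B^\pm$. As for $M_j$, an odd subscript on $B,N,P,U$ stands for the sign $-$ and an even one for $+$. The big cells
$$C_j=B_jB_{j+1}\cong N_j\times T\times N_{j+1}$$
are Zariski open in $G$. Each nonzero $\zeta\in\mathfrak g$ defines vector fields on $G/P^\pm$. Let $\kappa$ be the least codimension of their zero sets, as $\zeta$ varies.

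\begin{lemma}\label{kappa}
If $G=\Sp$ and $U^\pm=\{M^\pm(Z)\}$, then $\kappa=n$. If $P^\pm=B^\pm$, then $\kappa=\mathsf h^\vee-1$.
\end{lemma}
\begin{proof}
The dimension of the zero set is an upper semicontinuous $G$-invariant function on $\mathbb P(\mathfrak g)$. It attains its maximum on the unique closed orbit, so we may take for $\zeta$ a highest root vector.

In the first case $G/P^\pm$ is the Lagrangian Grassmannian and $\zeta=\omega(v,\cdot)v$, where $\omega$ is the symplectic form. The zero set consists of the Lagrangians containing $v$, and it has codimension $n$. In the second case the zero set is the Springer fiber of $\zeta$. Its codimension is half the dimension of the orbit of $\zeta$ \cite{St}, and that orbit has dimension $2\mathsf h^\vee-2$ \cite{Wa}.
\end{proof}

For $q\geq1$ let
$$E=U_1\times\dots\times U_q\times C_{q+1}\times C_{q+2},$$
and let $\Pi:E\to G$ be the product of the components. Section 3 is devoted to the following theorem.

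\begin{theorem}\label{fibers}
Assume that $q\kappa\geq2$. Then
\begin{enumerate}[label=(\roman*)]
\item $\Pi$ is a submersion, and a holomorphic fiber bundle over each cell of a Bruhat decomposition of $G$;
\item every fiber $E_g$ is an Oka manifold;
\item every pair $(\hat E_g,E_g)$ is $q\kappa$-connected.
\end{enumerate}
\end{theorem}

Proposition \ref{lift} with $\cW=E$, followed by Theorem \ref{oka}(a), gives

\begin{cor}\label{cor}
Let $X$ be a reduced Stein space and $q\kappa\geq\max\{2,\dim X\}$. Every null-homotopic holomorphic map $f:X\to G$ has the form
$$f=u_1\cdots u_q\,b_{q+1}b_{q+2}b_{q+3}$$
with holomorphic $u_j:X\to U_j$ and $b_j:X\to B_j$.
\end{cor}

\subsection{Proof of the upper bounds}
The condition $q\kappa\geq2$ will fail only for $\mathfrak g=\mathfrak{sl}_2$ and $d=1$. In that case four factors suffice by \cite{IKb}, so we exclude it.

Call a matrix $A\in\mathrm{GL}_n(\mathcal O(X))$ \emph{symmetrizable} if $AS$ is symmetric for some symmetric $S\in\mathrm{GL}_n(\mathcal O(X))$. This property is preserved by conjugation and transposition. Such an $A$ satisfies
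\begin{equation}\label{four}
H(A)=M^-(-S^{-1}A^{-1})\,M^+(AS-S)\,M^-(S^{-1})\,M^+(A^{-1}S-S).
\end{equation}
Identities of this kind are used in \cite{JLX,HKT}.

\begin{lemma}\label{symm}
Let $h_1,h_2,h_3\in\mathrm{GL}_n(\mathcal O(X))$ be triangular, alternately upper and lower in either order. Then $h_1h_2h_3$ is a product of two symmetrizable matrices.
\end{lemma}
\begin{proof}
The product is conjugate to $h_2(h_3h_1)$ and to $(h_3h_1)h_2$. So it suffices to treat $b\,b'^T$ with $b,b'$ upper triangular. Let $\varpi$ be the permutation matrix with $\varpi e_j=e_{j+1}$, indices modulo $n$. Then $b\,b'^T=(b\varpi)(b'\varpi)^T$, and it remains to see that $A=b\varpi$ is symmetrizable.

For $j<n$, the vector $Ae_j$ is a unit times $e_{j+1}$, modulo $e_1,\dots,e_j$. Hence $e_1,Ae_1,\dots,A^{n-1}e_1$ is a basis, and $A$ is conjugate to multiplication by $x$ on $\mathcal O(X)[x]/(p)$, where $p$ is monic of degree $n$. This operator is self-adjoint for the unimodular symmetric form which sends $(u,v)$ to the coefficient of $x^{n-1}$ in $uv$ modulo $p$.
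\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
Apply Corollary \ref{cor} with $\kappa=n$. Each $b_j$ is an elementary matrix times $H(h_j)$, where the $h_j$ are alternately upper and lower triangular. The matrices $H(\cdot)$ normalize $U^\pm$, so they can be moved to the right. This gives (ii).

By Lemma \ref{symm}, $H(h)=H(A)H(A')$ with $A,A'$ symmetrizable. Move $H(A)$ between the first two elementary factors and substitute \eqref{four}. The outer factors of \eqref{four} merge with their neighbors, so the length grows by two. Doing the same with $H(A')$ gives $q+7$ factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
A null-homotopic map lifts to the universal cover, so we may assume that $G$ is simply connected. With $q=\lceil d/(\mathsf h^\vee-1)\rceil$, Corollary \ref{cor} gives $f=n_1\,t\,n_2\cdots n_{q+3}$, where $n_j:X\to N_j$ and $t:X\to T$ are holomorphic. It suffices to factor $t$ holomorphically in $N^-N^+N^-N^+$, which we do by Tavgen's argument \cite{Ta}.

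Write $t=\prod\alpha_i^\vee(t_i)$, where the $\alpha_i$ are the simple roots. Suppose that $\prod_{i<j}\alpha_i^\vee(t_i)=v_1v_2v_3v_4$, where $v_k\in N_k$ involves only roots in the span of $\alpha_1,\dots,\alpha_{j-1}$. By \eqref{four}, $\alpha_j^\vee(t_j)=x_1x_2x_3x_4$ with $x_k\in N_k$ in the subgroup $\SL_2$ belonging to $\alpha_j$. This subgroup normalizes the unipotent radicals of the two minimal parabolic subgroups for $\alpha_j$, and these radicals contain the $v_k$. So each $x_k$ can be moved next to $v_k$, which completes the induction.
\end{proof}

\section{The fibers of the mapping \texorpdfstring{$\Pi$}{Pi}}
\subsection{Stratification of \texorpdfstring{$G$}{G}}
The map $\Pi$ is a submersion because $C_{q+2}$ is open. Consider the Borel subgroups
$$B^{(j)}=U_j\,(B_{q+1}\cap L)\quad(1\le j\le q+1),\qquad B^{(q+2)}=B_{q+2}.$$
Note that $B^{(q+1)}=B_{q+1}$. The group $B^{(1)}$ acts on $E$ as follows: $U_1$ multiplies the first component from the left, while $B_{q+1}\cap L$ conjugates the first $q$ components and multiplies the next one from the left. The group $B_{q+3}$ multiplies the last component from the right. Since $\Pi$ is equivariant, it is a holomorphic fiber bundle over each double coset $B^{(1)}gB_{q+3}$. This proves Theorem \ref{fibers}(i).

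Decomposing $C_{q+1}=N_{q+1}\times B_{q+2}$, we get $E_g\cong\mathcal B_g\times B_{q+2}$, where
$$\mathcal B_g=\{(u_1,\dots,u_{q+1})\in U_1\times\dots\times U_q\times N_{q+1}:(u_1\cdots u_{q+1})^{-1}g\in C_{q+2}\}.$$
This set is nonempty, since any two translates of big cells meet.

\subsection{Oka property of the fibers}
We call Borel subgroups \emph{flags} and write $F\xrightarrow{w}F'$ if their relative position is the Weyl group element $w$. Opposite flags have position $w_0$. If $\ell(ww')=\ell(w)+\ell(w')$, then $F\xrightarrow{ww'}F''$ holds if and only if $F\xrightarrow{w}F'\xrightarrow{w'}F''$ for some $F'$, and $F'$ is then unique. For a word $\beta=s_1\cdots s_l$ in the simple reflections put
$$\cP(\beta)=\{F_0\xrightarrow{s_1}F_1\xrightarrow{s_2}\cdots\xrightarrow{s_l}F_l:\ F_l\text{ is opposite to }F_0\}.$$
This is a Zariski open subset of an iterated $\C$-bundle over the flag variety, hence smooth and irreducible, or empty. Up to isomorphism it is unchanged by braid relations. The recursion in the next proof is the one behind the local acyclicity of braid varieties \cite{CGGLSS,GLS}.

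\begin{lemma}\label{braid}
If $\cP(\beta)$ is nonempty, then it is Oka and its fundamental group is solvable.
\end{lemma}
\begin{proof}
We use induction on $l$. If $\beta$ is reduced, it must represent $w_0$. Then $\cP(\beta)=G/T$, which is homogeneous and simply connected.

In general $\cP(\beta's)\cong\cP(s^*\beta')$, where $s^*=w_0sw_0$. Indeed, there is a unique flag $F_{-1}$ with $F_l\xrightarrow{sw_0}F_{-1}\xrightarrow{s^*}F_0$. It is opposite to $F_{l-1}$, and $F_l$ can be recovered from $F_{l-1}$ and $F_{-1}$. If $\beta$ is not reduced, braid relations produce two equal adjacent letters, and by rotating we may assume that $\beta=\beta'ss$. The flags $F_{l-2},F_{l-1},F_l$ then lie on one projective line of type $s$. Put
$$\cP_1=\{F_{l-2}\neq F_l\},\qquad \cP_2=\{F_{l-2}\text{ is opposite to }F_0\}.$$
These Zariski open sets cover $\cP(\beta)$.

Forgetting $F_{l-1}$ makes $\cP_1$ a $\C^*$-bundle over $\cP(\beta's)$. So $\cP_1$ is Oka with solvable fundamental group. It is nonempty, since $F_l$ can be moved along the line. Hence $\pi_1(\cP_1)$ surjects onto $\pi_1(\cP(\beta))$.

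On $\cP_2$, exactly one point of the line is not opposite to $F_0$. Choose a coordinate in which this point is $\infty$ and $F_{l-2}=0$, and write $F_{l-1}=1/x$, $F_l=y$. We see that $\cP_2$, if nonempty, is a bundle over $\cP(\beta')$ with fiber $\{(x,y)\in\C^2:xy\ne1\}$. The complete fields $(1-xy)\partial_x$ and $(1-xy)\partial_y$ span the tangent bundle of this fiber. So $\cP_2$ is Oka by (O1) and (O2), and (O3) finishes the proof.
\end{proof}

To a point of $\mathcal B_g$ we attach the flags
$$F_0=gB_{q+3}g^{-1},\qquad F_j=(u_1\cdots u_{j-1})B^{(j)}(u_1\cdots u_{j-1})^{-1}\quad(1\le j\le q+2).$$
The group in which $u_j$ varies acts simply transitively on the $B^{(j)}$-orbit of $B^{(j+1)}$. Hence $\mathcal B_g$ is the set of chains $F_0,F_1,\dots,F_{q+2}$ with $F_0,F_1$ fixed, with prescribed consecutive relative positions, and with $F_{q+2}$ opposite to $F_0$.

Concatenate reduced words for these $q+2$ positions to a word $\beta$. Translating chains by $G$ gives a principal bundle $G\times\mathcal B_g\to\cP(\beta)$ with the connected solvable group $F_0\cap F_1$. By Lemma \ref{braid} and (O2), $G\times\mathcal B_g$ is Oka, and so are $\mathcal B_g$ and $E_g$. This proves Theorem \ref{fibers}(ii). The homotopy sequence of the bundle also shows that
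\begin{equation}\label{solv}
\pi_1(E_g)\text{ is solvable.}
\end{equation}

\subsection{Averaging over a unipotent radical}
Fix a finite field $\Bbbk$ and let $\nu=\dim G$. We work with bounded constructible complexes of $\Bbbk$-vector spaces and the middle perversity. The vanishing cycle functor $\phi_\varphi$ of a holomorphic function $\varphi$ is normalized to preserve perverse sheaves. We use the following standard facts \cite[Chapters 8 and 10]{KS}, \cite[Chapters 4 and 5]{Di}.
\begin{enumerate}[label=(P\arabic*)]
\item The functor $\phi_\varphi$ is t-exact and commutes with proper direct images. A perverse sheaf on a manifold is a shifted local system if and only if it is annihilated by $\phi_\varphi$ for all local functions $\varphi$ without critical points.
\item Pull-back under a smooth map of relative dimension $m$, shifted by $m$, is t-exact. Direct image under a Zariski open embedding preserves $\pD^{\geq c}$.
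\item Direct image under a proper map sends $\pD^{\geq c}$ to $\pD^{\geq c-e}$, provided that the fibers meet the support in dimension at most $e$.
\end{enumerate}

We say that a complex $\cA$ on $G$ has \emph{level at least $c$} if ${}^pH^i(\cA[\nu])$ is a shifted local system for all $i<c$. By (P1), this means that $\phi_\varphi(\cA[\nu])\in\pD^{\geq c}$ for all local $\varphi$ without critical points. It implies that the ordinary cohomology sheaves $\mathcal H^i\cA$ are locally constant for $i<c$, since $\pD^{\geq c}\subset D^{\geq c-\nu}$.

Let $U$ be one of the groups $U^\pm$, and let $P'=LU'$ be the opposite parabolic subgroup. Define
$$\Av\,\cA=R\,\mathrm{pr}_{2*}\,a^*\cA,\qquad a:U\times G\to G,\quad a(u,g)=u^{-1}g.$$
The next lemma is in the spirit of the theorem of Kato and Matsumoto \cite{KM}, which bounds the connectivity of a Milnor fiber in terms of the dimension of the critical set.

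\begin{lemma}[Averaging lemma]\label{average}
Let $\cA$ be the pull-back of an algebraically constructible complex on $U'\backslash G$. If $\cA$ has level at least $c$, then $\Av\,\cA$ has level at least $c+\kappa$.
\end{lemma}
\begin{proof}
The perverse truncations of $\cA$ are again pull-backs from $U'\backslash G$, and $\Av$ preserves complexes with locally constant cohomology. We may therefore assume that $\cA[\nu]\in\pD^{\geq c}$.

Let $m=\dim U$. Consider the open embedding $\iota:U\times G\to G/P'\times G$, $(u,g)\mapsto(uP',g)$, and the proper projection $p:G/P'\times G\to G$. Put $\mathcal G=R\iota_*a^*\cA$. Then $\Av\,\cA=Rp_*\mathcal G$, and $\mathcal G[\nu+m]\in\pD^{\geq c}$ by (P2).

For $x\in G/P'$ let $\mathfrak p_x$ be the Lie algebra of its stabilizer and $\mathfrak u_x$ the nilradical. Let $\varphi$ be a local function on $G$ without critical points. We claim that $\phi_{\varphi\circ p}\mathcal G$ is supported in
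$$\Sigma=\{(x,g):d\varphi_g(\mathfrak u_x\,g)=0\}.$$
Near a point outside $\Sigma$, choose a holomorphic section $A(x)\in\mathfrak u_x$ such that the flow $(x,g)\mapsto(x,e^{sA(x)}g)$ is transverse to the level sets of $\varphi\circ p$. This flow preserves $U\times G$. For $x=uP'$ we have $u^{-1}e^{sA(x)}g\in U'u^{-1}g$, so the flow also preserves the map $U\times G\to U'\backslash G$ induced by $a$. Thus, locally, $G/P'\times G$ is the product of the orbit space and a disc, $\varphi\circ p$ is the projection to the disc, and $\mathcal G$ is pulled back from the orbit space. Its vanishing cycles are therefore zero, as claimed.

Right translation and the Killing form identify $d\varphi_g$ with a nonzero $\zeta\in\mathfrak g$. The fiber of $\Sigma$ over $g$ is $\{x:\zeta\in\mathfrak u_x^\perp=\mathfrak p_x\}$, the zero set of $\zeta$ on $G/P'$. It has dimension at most $m-\kappa$. By (P1) and (P3),
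$$\phi_\varphi(\Av\,\cA[\nu+m])=Rp_*\phi_{\varphi\circ p}(\mathcal G[\nu+m])\in\pD^{\geq c-m+\kappa}.$$
Shifting by $-m$ gives the assertion.
\end{proof}

\subsection{Topological analysis of the fibers}
We now prove Theorem \ref{fibers}(iii). Put $c=q\kappa$. For $1\le j\le q+1$ let
$$\mu_j:U_j\times\dots\times U_q\times C_{q+1}\to G$$
be the product map, and let $E'$ be the domain of $\mu_1$. Take a $\Bbbk$-local system $\cL$ of rank one on $C_{q+1}$. Its pull-backs to these domains and to $\hat E'$ are denoted by the same letter.

The complex $\cA_j=R\mu_{j*}\cL$ is a pull-back from $U_j\backslash G$ by smooth base change, and $\cA_j=\Av\,\cA_{j+1}$, with the average taken over $U_j$. Since $\mu_{q+1}$ is an open embedding, $\cA_{q+1}$ has level at least $0$. By Lemma \ref{average}, $\cA_1$ has level at least $c$.

Let $\hat\mu:\hat E'\to G$ be the fibration associated with $\mu_1$, and let $\mathcal K$ be the cone of $R\hat\mu_*\cL\to\cA_1$. The cohomology sheaves of $R\hat\mu_*\cL$ are local systems of finite rank. If we truncate this complex above degree $c+1$, the cone becomes bounded and has level at least $c$. Hence $\mathcal H^i\mathcal K$ is locally constant for $i<c$, and so constant, as $G$ is simply connected.

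On the other hand $R\Gamma(G,\mathcal K)=0$, because $E'\subset\hat E'$ is a homotopy equivalence. So the lowest nonzero cohomology sheaf of $\mathcal K$ has no nonzero global section. It follows that $\mathcal H^i\mathcal K=0$ for $i<c$. For every open set $O\subset G$ and every rank one local system $\cL'$ on $O$ we obtain
\begin{equation}\label{vanish}
H^i(\hat E'_O,E'_O;\cL\otimes\hat\mu^*\cL')=H^{i-1}(O,\mathcal K\otimes\cL')=0\qquad(i\le c).
\end{equation}

Take $O=gC_{q+2}^{-1}$. For $e\in E'$ and $y\in C_{q+2}$, the map $((e,y),\gamma)\mapsto(e,\gamma y^{-1})$ identifies $(\hat E_g,E_g)$ with $(\hat E'_O,E'_O)$. Since $\pi_1(G)=\pi_2(G)=0$, the group
$$\Lambda=\pi_1(\hat E_g)=\pi_1(E)=\pi_1(C_{q+1})\times\pi_1(C_{q+2})$$
is free abelian of finite rank. Every rank one local system on $\hat E_g$ thus occurs in \eqref{vanish}.

Let $V$ be the universal cover of $\hat E_g$ and $V_0$ the preimage of $E_g$. As $E\simeq T\times T$ is aspherical, $V$ is homotopy equivalent to the loop space $\Omega G$, whose homology groups are finitely generated. The variety $E_g$ has the homotopy type of a finite complex. So the groups $H_i(V,V_0;\Z)$ are finitely generated modules over the Noetherian ring $\Z[\Lambda]$.

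Suppose that the lowest nonzero one has degree $i\le c$. It has a simple quotient, which is a finite field $\Bbbk$ on which $\Lambda$ acts by a character. For this local system,
$$H^i(\hat E_g,E_g;\Bbbk)=\mathrm{Hom}_{\Z[\Lambda]}(H_i(V,V_0;\Z),\Bbbk)\neq0,$$
contradicting \eqref{vanish}. Hence $H_i(V,V_0;\Z)=0$ for $i\le c$.

As $c\geq2$, the space $V_0$ is connected and $H_1(V_0)=0$. By \eqref{solv} its fundamental group is both solvable and perfect, hence trivial. The relative Hurewicz theorem shows that $(V,V_0)$ is $c$-connected, and so is $(\hat E_g,E_g)$. This completes the proof of Theorem \ref{fibers}.\qed

\section{Lower bounds}
\subsection{The quadratic form of a factorization}
It is convenient to use continued fraction matrices. For a symmetric matrix $Z_j$ and a word $Z=(Z_1,\dots,Z_K)$ put
$$Q(Z_j)=\begin{pmatrix}Z_j&-I\\I&0\end{pmatrix},\qquad Q(Z)=Q(Z_1)\cdots Q(Z_K)=\begin{pmatrix}a&b\\c&e\end{pmatrix}.$$
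With $\sigma=Q(0)$ we have
$$\sigma\,Q(Z)\,\sigma^{-K-1}=M_1(-Z_1)M_2(Z_2)M_3(-Z_3)\cdots,$$
and $\sigma$ normalizes the group of the $H(h)$. So for each fixed $K$ we may replace elementary factors by factors $Q(Z_j)$, at the cost of multiplying $f$ by constants.

Let $J(Z)$ be the symmetric block tridiagonal matrix with $Z_1,\dots,Z_K$ on the diagonal and $-I$ next to it, and put $J'(Z)=J(Z_2,\dots,Z_K)$. These are the Sturm forms studied by Barge and Lannes \cite{BL} in connection with the Maslov index. A solution of
\begin{equation}\label{rec}
u_{j-1}=Z_ju_j-u_{j+1}\qquad(1\le j\le K)
\end{equation}
satisfies $u_0=au_K+bu_{K+1}$ and $u_1=cu_K+eu_{K+1}$. Considering solutions with $u_{K+1}=0$, we see that $J(Z)$ is nondegenerate exactly when $a$ is invertible, and $J'(Z)$ exactly when $c$ is. In the latter case the Schur complement of $J'(Z)$ in $J(Z)$ is
\begin{equation}\label{schur}
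Z_1-(J'(Z)^{-1})_{11}=ac^{-1}.
\end{equation}

A nondegenerate symmetric form $J$ on a complex vector bundle of rank $m$ defines a real bundle $\xi(J)$ of rank $m$, namely a maximal subbundle on which $\operatorname{Re}J$ is positive definite. Its isomorphism class is homotopy invariant and additive in orthogonal sums. Multiplication by $i$ changes the sign of $J$. Hence $\xi(-J)\cong\xi(J)$, and $\xi(J)\oplus\xi(J)$ is the underlying real bundle. An isotropic complex subbundle meets $i\,\xi(J)$ only in zero, so it projects injectively into $\xi(J)$.

\begin{lemma}\label{maslov}
Let $Z=(Z_1,\dots,Z_K)$ and $W=(W_1,\dots,W_l)$ be continuous words on a complex space $X$, with $K,l\geq3$ and $Q(Z)=Q(W)H(h)$. Let $Y\subset X$ be the set where the lower right block of $Q(W)$ vanishes. Then $\xi_Z=\xi(J'(Z))$ and $\xi_W=\xi(J'(W))$ are defined on $Y$, and
\begin{enumerate}[label=(\roman*)]
\item the Stiefel--Whitney classes $w_i(\xi_Z)$ vanish for $i>n(K-3)$;
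\item there is a real bundle $\eta$ on $X$ such that $\eta\oplus\eta$ is trivial and $\eta|_Y\cong\xi_Z\oplus\xi_W\oplus\mathbb R^{2n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $Y$ both products have $e=0$, so $c$ is invertible. The two products also have the same $ac^{-1}$.

(i) A solution of \eqref{rec} with $u_K=0$ has $u_1=0$. So $u=(u_2,\dots,u_K)$ satisfies $J'(Z)u=(0,\dots,0,u_{K+1})$. These vectors form a trivial isotropic subbundle of complex rank $n$. Hence $\xi_Z$, which has rank $n(K-1)$, has a trivial summand of rank $2n$.

(ii) Consider the word
$$R=(0,-W_l,\dots,-W_2,\ Z_1-W_1,\ Z_2,\dots,Z_K).$$
From $Q(A)Q(0)Q(A')=-Q(A+A')$ and $Q(0)^2=-I$ we get $Q(R)=\pm Q(W)^{-1}Q(Z)=\pm H(h)$. So $J(R)$ is nondegenerate on all of $X$, and we put $\eta=\xi(J(R))$.

Over $Y$, the blocks $J(-W_l,\dots,-W_2)\cong-J'(W)$ and $J'(Z)$ of $J(R)$ are nondegenerate and mutually orthogonal. Their orthogonal complement is trivialized by the two remaining positions, and the form on it is the Schur complement. By \eqref{schur}, its diagonal block at the position of $Z_1-W_1$ is $ac^{-1}-ac^{-1}=0$. Thus the complement, of rank $2n$, has a trivial isotropic subbundle of rank $n$. It therefore contributes $\mathbb R^{2n}$.
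\end{proof}

\subsection{Proof of the lower bounds in Theorem \ref{main}}
Define the continuants by $p_{-1}=0$, $p_0=1$ and $p_j=z_jp_{j-1}-p_{j-2}$, so that $p_r=\det J(z_1,\dots,z_r)$. Let $r\geq2$ and fix a zero $z^0$ of $p_r$. On $\C^r$ consider the word
\begin{equation}\label{word}
W=(0,A_1,\dots,A_r,0),\qquad A_j=\operatorname{diag}(z_j,z_j^0,\dots,z_j^0).
\end{equation}
The lower right block of $Q(W)$ is $-\operatorname{diag}(p_r(z),0,\dots,0)$. For $s\in\C$ define $\tau_s:(S^1)^{r-1}\to\{p_r=s\}$ by
$$z_1=t_1,\qquad z_j=t_j+t_{j-1}^{-1}\quad(1<j<r),\qquad z_r=t_{r-1}^{-1}+\frac{s}{t_1\cdots t_{r-1}}.$$
Along $\tau_0$, Gaussian elimination turns $J'(W)$ into the sum of $\operatorname{diag}(t_1,\dots,t_{r-1})$ and a constant form. So $\tau_0^*\xi_W$ is the sum of a trivial bundle and the M\"obius bundles of the $r-1$ circles. In particular
\begin{equation}\label{top}
w_{r-1}(\tau_0^*\xi_W)\neq0.
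\end{equation}

Now let $d\geq3$ and $r=d+1$. Let $X\subset\C^{d+1}$ be the union of $\{p_{d+1}=0\}$ and the Zariski closure of the cone, with vertex $0$, over the image under $\tau_0$ of the $(d-1)$-skeleton of the torus. This skeleton is a union of coordinate subtori, so $\dim X=d$. The map $Q(W)|_X$ is null-homotopic, since it extends to $\C^{d+1}$.

Suppose that $Q(W)=Q(Z)H(h)$ on $X$ for a continuous word $Z$ of length $K\geq3$, and take $\eta$ from Lemma \ref{maslov}. The map $\tau_0$ into $X$ extends to the torus with a cone attached along its $(d-1)$-skeleton. That space is homotopy equivalent to $S^d$. A real bundle on $S^d$ can have $w_d\neq0$ only for $d=1,2,4,8$ \cite{Mi}. For $d=4,8$ we have $\widetilde{KO}(S^d)=\Z$, so the pull-back of $\eta$ is stably trivial because $\eta\oplus\eta$ is trivial. In all cases $w(\tau_0^*\eta)=1$.

As $\xi_W\oplus\xi_W$ is trivial, it follows that $w(\tau_0^*\xi_Z)=w(\tau_0^*\xi_W)$. By \eqref{top} and Lemma \ref{maslov}(i),
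$$d\le n(K-3).$$
Shorter products of elementary matrices can be padded with identity factors. This proves the lower bounds in (i) and (ii) for $d\geq3$.

For $d\le2$ we have $q=1$ unless $(n,d)=(1,2)$, and that case is covered by $K(1,2)=5$ \cite{IKb}. Finally, the constant $H(2I)$ is not of the form $M^-(Z_1)M^+(Z_2)M^-(Z_3)$, because the upper right block forces $Z_2=0$. So $K(n,d)\geq4$.\qed

\medskip
The same argument with $r=d\geq2$ and $X=\C^d$, where $\eta$ is trivial, gives polynomial maps on $\C^d$ which need at least $(d-1)/n+3$ elementary factors.

\section{The case \texorpdfstring{$n=1$}{n=1}}
Let $Y=\C^2\setminus\{0\}$ and
$$\Phi_k:\C^k\to Y,\qquad\Phi_k(z)=Q(z_k)\cdots Q(z_1)e_1=(p_k,p_{k-1}).$$
The matrices $Q(z)$ are exactly the elements of $\SL_2(\C)$ with second column $-e_1$. Hence $f$ is a product of $k+1$ holomorphic factors $Q(\cdot)$ if and only if $v=-fe_2$ lifts holomorphically through $\Phi_k$. We write $\hat E^k\to Y$ for the fibration associated with $\Phi_k$. Its fibers are homotopy equivalent to $\Omega S^3$, which has homology $\Z$ in each even degree and $0$ in odd degrees.

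\subsection{Topological analysis of the fibers}
For $t\neq0$ put
$$O_r=\{z\in\C^r:p_j\neq0\text{ for some odd }j\le r\},\qquad\cF_r(t)=O_r\cap\{p_r=t\},\qquad D_r=\{p_r\neq0\}.$$
The set $\cW_k=O_{k-1}\times\C$ corresponds to the set of the same name in \cite{Sch}. If $j$ is the least odd index with $p_j\neq0$, then $p_{j-1}=\pm1$, and the Jacobian of $\Phi_{j+1}$ in $(z_j,z_{j+1})$ is $\pm p_{j-1}p_j\neq0$. So $\Phi_k$ is a submersion on $\cW_k$. It follows that $p_r$ has no critical points on $O_r$, since $\partial p_r/\partial z_r=p_{r-1}=\pm1$ on $O_r\setminus\cW_r$. Nor has it critical points on $\{p_r=0\}$, where $p_{r-1}\neq0$.

Forgetting $z_r$ extends to the map $(z,\gamma)\mapsto(z_1,\dots,z_{r-1},Q(z_r)^{-1}\gamma)$, which preserves constant paths. It gives homeomorphisms
\begin{equation}\label{forget}
\hat E^r_{(s,t)}\cong\hat E^{r-1}_{\{t\}\times\C}\ \ (t\neq0),\qquad \hat E^r_{\{s\}\times\C^*}\cong\hat E^{r-1}_{\C^*\times\C},\qquad\hat E^r_{(s,0)}\cong\hat E^{r-1}_{(0,-s)}\times\C.
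\end{equation}

\begin{lemma}\label{cont}
\begin{enumerate}[label=(\roman*)]
\item $H_j(D_r)=\Z$ for $0\le j\le r$, and the other groups vanish. Moreover $H_j(\hat E^r_{\C^*\times\C},D_r)=0$ for $j\le r$.
\item $H_j(\hat E^r_{\{t\}\times\C},\cF_r(t))=0$ for $j\le r-1$, and also for $j=r$ if $r$ is odd.
\item For $r\geq3$ the same holds for the relative homotopy groups of the pair in (ii).
\end{enumerate}
\end{lemma}
\begin{proof}
We use Gysin sequences of smooth hypersurfaces cut out transversally by a coordinate of $Y$. Their Thom classes are pulled back from $Y$, so the sequences are compatible with the corresponding ones in $\hat E^r$.

(i) This is clear for $r=0$. The hypersurface $\{p_r=0\}\subset\C^r$ is isomorphic to $D_{r-1}$. As $\C^r$ and $\hat E^r$ are contractible, the Gysin sequences and \eqref{forget} give
$$\tilde H_j(D_r)\cong H_{j-1}(D_{r-1}),\qquad H_j(\hat E^r_{\C^*\times\C},D_r)\cong H_{j-1}(\hat E^{r-1}_{\C^*\times\C},D_{r-1}).$$

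(ii) Vanishing for $j\le r-1$ is clear for $r=0,1$. For $r\geq2$, the hypersurface $\{p_{r-1}=0\}$ in $\cF_r(t)$ lies in $\cW_r$, so it is cut out transversally. It is isomorphic to $\cF_{r-2}(-t)\times\C$, and its complement is isomorphic to $D_{r-1}$. With \eqref{forget} we get an exact sequence
$$H_j(\hat E^{r-1}_{\C^*\times\C},D_{r-1})\to H_j(\hat E^r_{\{t\}\times\C},\cF_r(t))\to H_{j-2}(\hat E^{r-2}_{\{-t\}\times\C},\cF_{r-2}(-t)).$$
The outer groups vanish for $j\le r-1$, by (i) and by induction.

Let $r$ be odd. Multiplying the odd variables by $\lambda$ and the even ones by $\lambda^{-1}$ multiplies $p_r$ by $\lambda$, so $D_r\cong\C^*\times\cF_r(t)$. By (i) and the K\"unneth formula, $H_{r-1}(\cF_r(t))=\Z$. The surjection of this group onto $H_{r-1}(\Omega S^3)=\Z$ is therefore injective. Since $H_r(\Omega S^3)=0$, the relative group vanishes for $j=r$ as well.

(iii) The manifold $\cF_r(t)$ contains the dense Zariski open set $\{p_1\cdots p_{r-1}\neq0\}\cong(\C^*)^{r-1}$. So its fundamental group is abelian, and trivial by (ii). Now apply the relative Hurewicz theorem.
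\end{proof}

\subsection{Upper bounds}
The cases $d=1,2$ are in \cite{IKb}. Let $d\geq3$ and $k=d+2$. The fiber of $\Phi_k|_{\cW_k}$ over $(s,t)$ is $\cF_{d+1}(t)$ if $t\neq0$, and $\cF_d(-s)\times\C$ if $t=0$. By \eqref{forget} and Lemma \ref{cont}, the pair formed by the homotopy fiber and this fiber is $d$-connected, except when $t=0$ and $d$ is even. In that case it is $(d-1)$-connected.

By Verdier's theorem \cite{Ve}, an algebraic map is topologically locally trivial over the strata of some algebraic stratification. We choose one for $\Phi_k|_{\cW_k}$ which has $\{t=0\}$ among its closed sets. Proposition \ref{lift} then lifts $v=(v_1,v_2)$ continuously to $\cW_k$ in each of the following cases:
\begin{itemize}
\item $d$ is odd and $\dim X\le d$;
\item $X$ is irreducible of dimension $d$ and $v_2\not\equiv0$.
\end{itemize}

To make the lifting holomorphic, we restrict $\Phi_k$ to the set where it is a submersion and use the vector fields of \cite{IKa}. Over $\{t\neq0\}$ this restriction is $(s,z_1,\dots,z_{k-1})\mapsto(s,p_{k-1})$, with $dp_{k-1}\neq0$. Over $\{t=0\}$ it is $(z_1,\dots,z_{k-2},z_k)\mapsto(-p_{k-2},0)$, with $dp_{k-2}\neq0$. A continuant $p$ is affine in each variable, so the fields $(\partial_ip)\partial_j-(\partial_jp)\partial_i$ are complete. They vanish at the critical points of $p$ and span $\ker dp$ elsewhere. Adding $\partial/\partial z_k$ over $\{t=0\}$, we see that Theorem \ref{oka}(b) applies.

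If $v_2\equiv0$, then $v_1$ has no zeros. Choose constants $z_1,\dots,z_{k-3}$ with $p_{k-3}\neq0$. Solve $p_{k-2}=-v_1$ for $z_{k-2}$, then $p_{k-1}=0$ for $z_{k-1}$, and put $z_k=0$. This is a holomorphic lifting.

Stein manifolds are treated componentwise. For even $d$ and arbitrary $X$ we apply the odd case with $d+1$. This proves all upper bounds in Theorem \ref{sl2}.

\subsection{Lower bounds}
\paragraph{Odd dimension.}
The map $\lambda(s,t)=(s,(1-s)t)$ of $Y$ is homotopic to the identity through the maps $(s,(1-\epsilon s)t)$. It contracts $\{1\}\times\C$ to $y=(1,0)$. For odd $d$ let
$$v^{(d)}=\lambda\circ\Phi_d=M^-(-p_{d-1})\,\Phi_d,$$
which is a column of a polynomial matrix in $\SL_2$. Composition with $\lambda$ is a homotopy equivalence from $\hat E^d_{\{1\}\times\C}$ to the homotopy fiber of $v^{(d)}$ over $y$.

If $v^{(d)}=\Phi_k\circ\psi$, then $\psi$ identifies this homotopy fiber with $\hat E^k_y$ up to homotopy, because $\C^d$ and $\C^k$ are contractible. By Lemma \ref{cont}(ii), the composite
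\begin{equation}\label{comp}
\cF_d(1)\xrightarrow{\ \psi\ }\Phi_k^{-1}(y)\subset\hat E^k_y
\end{equation}
is then surjective on $H_{d-1}$, and $H_{d-1}(\hat E^k_y)=\Z$. But $\Phi_{d+1}^{-1}(y)\cong\{p_{d-1}=-1\}\times\C$. The first factor is affine of dimension $d-2$ (empty if $d=1$), so it has no homology in degree $d-1$. Hence $k\neq d+1$, which means that $d+2$ factors do not suffice.

\paragraph{Reducible spaces of even dimension.}
Let $d\geq4$ be even, and restrict $v^{(d+1)}$ to
$$X=\cF\cup X',\qquad\cF=\cF_{d+1}(1),\qquad X'=\{z_1=\dots=z_{d-2}=0\}\cong\C^3.$$
This affine variety has dimension $d$, and the restricted matrix is null-homotopic. Suppose that $\psi$ is a lifting through $\Phi_{d+2}$.

On $X'$ we have $\Phi_{d+1}=\pm\Phi_3$. The argument for \eqref{comp}, applied on $X'$, shows that $\psi:\cF\cap X'\to\hat E_y^{d+2}$ is surjective on $H_2$. So the generator $x$ of $H^*(\Omega S^3;\mathbb Q)=\mathbb Q[x]$ has nonzero pull-back to $\cF$. By Lemma \ref{cont}(ii), the rational cohomology ring of $\cF$ agrees with that of $\Omega S^3$ up to degree $d$. Hence $\psi^*x^{d/2}\neq0$ on $\cF$. This is impossible, since $\psi(\cF)$ lies in $\{p_d=-1\}\times\C$, which has no cohomology in degree $d$. Thus $K(1,d)\geq d+4$.

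\paragraph{Even dimension.}
It remains to find, for even $d\geq2$, a polynomial matrix on $\C^d$ for which $d+2$ factors do not suffice. From now on homology has coefficients in $\Z/2$. Let $\tilde D_r=\{(z,y):p_r(z)=e^y\}$ be the infinite cyclic cover of $D_r$, with deck transformation $\delta$.

\begin{lemma}\label{cover}
$H_{d-1}(\tilde D_d)=0$ for even $d\geq2$.
\end{lemma}
\begin{proof}
For $r\geq2$, the hypersurface $\{p_{r-1}=0\}$ in $\tilde D_r$ is equivariantly isomorphic to $\tilde D_{r-2}\times\C$. Its complement is $D_{r-1}\times\C$, on whose homology $\delta$ acts trivially. By the Gysin sequence and induction on even $r$, the operator $\delta-1$ is nilpotent on $H_j(\tilde D_r)$ for $j<r$. Consider the Wang sequence
$$0\to\operatorname{coker}(\delta-1\mid H_j(\tilde D_d))\to H_j(D_d)\to\ker(\delta-1\mid H_{j-1}(\tilde D_d))\to0.$$
A nilpotent operator on a nonzero space has nonzero kernel and cokernel. For $0\le j<d$ the middle term is $\Z/2$, so exactly one of $H_j(\tilde D_d)$ and $H_{j-1}(\tilde D_d)$ is nonzero. The groups of odd degree less than $d$ therefore vanish.
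\end{proof}

Write $A_s=\{p_d=s\}$. By Lemma \ref{cover}, the cycle $(\tau_1,0)$ bounds a compact chain in $\tilde D_d$. Choose $\rho>1$ such that $|p_d|<\rho$ on this chain. By \cite{Ve} there is $\epsilon>0$ such that $p_d$ is topologically locally trivial over $0<|s|<\epsilon\rho$. With $W$ as in \eqref{word} for $r=d$, we claim that $Q(W)H(\epsilon^{-1})$ is not of the form $Q(Z)$ for a holomorphic word $Z$ of length $d+2$.

Suppose that it is, and put $\psi=(Z_2,\dots,Z_{d+1}):\C^d\to\C^d$. Comparing lower right entries gives $p_d\circ\psi=\epsilon p_d$. The map $(z,y)\mapsto(\psi(z),y+\log\epsilon)$ sends our chain into the part of $\tilde D_d$ over the half-plane $\operatorname{Re}y<\log(\epsilon\rho)$. This part is a trivial bundle over the half-plane, so each of its fibers is a deformation retract. Consequently
\begin{equation}\label{null}
\psi\circ\tau_s\text{ is null-homologous in }A_{\epsilon s}\qquad(0<s\le1).
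\end{equation}

On the other hand, $w_{d-1}(\tau_0^*\xi_Z)\neq0$ by Lemma \ref{maslov}(ii) and \eqref{top}, since $\eta$ is trivial on $\C^d$. On $A_0$ the determinant of $J'(Z)$ does not depend on $Z_{d+2}$. Deforming $Z_{d+2}$ to $0$ shows that $\xi_Z\cong\psi^*\xi_W$. So the cycle $\psi\circ\tau_0$ is not null-homologous in $A_0$.

Take a closed ball $\mathbb B$ which contains all $\psi\circ\tau_s$, $0\le s\le1$, and whose boundary is transverse to $A_0$. For small $s$ the manifolds $A_{\epsilon s}\cap\mathbb B$ form a trivial family, so $\psi\circ\tau_s$ is not null-homologous in $A_{\epsilon s}\cap\mathbb B$. The Stein manifold $A_{\epsilon s}$ has dimension $d-1$. By Morse theory it arises from $A_{\epsilon s}\cap\mathbb B$ by attaching cells of dimension at most $d-1$, so the inclusion is injective on $H_{d-1}$. This contradicts \eqref{null} and completes the proof of Theorem \ref{sl2}.\qed

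\end{document}
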